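\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mythm}{Theorem}[section]
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mylemma}[mythm]{Lemma}
\newtheorem{mydef}[mythm]{Definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\rank}[1]{\mathrm{rank}(#1)}
\newcommand{\im}[1]{\mathrm{im}(#1)}
\newcommand{\bcore}[1]{\mathrm{core}_*(#1)}
\newcommand{\val}[1]{\mathrm{val}(#1)}

\title{Recognizing echelon subgroups of a free group by folding alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Ascari's theorem that one can decide whether a finitely generated subgroup of a free group is echelon, and find an echelon basis when there is one. We show that an echelon subgroup has an echelon basis of explicitly bounded length, so that a finite search is enough. The proof uses only Stallings folds and the pigeonhole principle.
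\end{abstract}

\begin{center}
\small \textit{Keywords:} Free Groups, Echelon Subgroups, Stallings Folds\\
\small \textit{2020 Mathematics subject classification:} 20E05, 20E07 (20F10, 20F65)
\end{center}

\section{Introduction}

The subgroup fixed by an automorphism of the free group $F_n$ has rank at most $n$, by a theorem of Bestvina and Handel \cite{BH92}. Dicks and Ventura \cite{DV96} strengthened this by proving that such a subgroup $H$ is \textbf{inert}, that is, $\rank{H\cap K}\le\rank{K}$ for all $K\le F_n$. Rosenmann \cite{Ros13} found a larger supply of inert subgroups. He calls $H$ \textit{echelon} if, for some ordered basis $b_1,\dots,b_n$ of $F_n$, the rank of $H\cap\gen{b_1,\dots,b_i}$ grows by at most one each time $i$ grows by one. Fixed subgroups of automorphisms have this property, by their description in \cite{MV04}.

Rosenmann asked whether the property is decidable. Any given basis is easy to test, and the difficulty is that there are infinitely many bases. Ascari \cite{Asc23} settled the question with the following theorem, of which we give a new proof.

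\begin{introthm}[Theorem \ref{thm:algorithm}]\label{intro:algorithm}
Given finitely many generators of a subgroup $H\le F_n$, one can algorithmically decide whether $H$ is echelon and, if it is, compute an echelon basis for $H$.
\end{introthm}

The proof in \cite{Asc23} is a recursion on the rank of $H$. It depends on the refinement of Whitehead's algorithm established in \cite{Asc24}, on an algorithm for the smallest free factor containing a subgroup, and on a dichotomy for the core graphs of free factors of corank one. We need none of these. Instead we show that long bases never have to be tested.

\begin{introthm}[Theorem \ref{thm:short}]\label{intro:short}
Let $H\le F_n$ be a finitely generated subgroup whose Stallings graph has $d$ vertices, and put $T=\bigl(32n^4(d+1)^d\bigr)^{3n}$. For every ordered basis $b_1,\dots,b_n$ of $F_n$ there is an ordered basis $b'_1,\dots,b'_n$, made of words of length at most $3^{nT}$, such that
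$$\rank{H\cap\gen{b'_1,\dots,b'_i}}=\rank{H\cap\gen{b_1,\dots,b_i}}\qquad\text{for }i=1,\dots,n.$$
\end{introthm}

The proof is a pumping argument. Folding expresses the passage from $\gen{b_1,\dots,b_{i-1}}$ to $\gen{b_1,\dots,b_i}$ as a chain of small maps between graphs of bounded size, with no cancellation. The edges of these graphs carry long words, but as far as $H$ is concerned there are only finitely many kinds of words. So a long chain repeats itself, and the part between two repetitions can be cut out.

Theorem \ref{intro:short} does not assume that $H$ is echelon. It therefore computes all the sequences of ranks that occur, and in particular the largest rank of $H\cap A$ as $A$ ranges over the free factors of a given rank. The bound is very large, and we claim no gain in running time.

\vspace{0.2cm}

\textbf{Earlier work behind the argument.} Folds are due to Stallings \cite{Sta83}. The device of looking at the \emph{last} fold of a sequence, which we use in Lemma \ref{lem:factor}, appears in Heusener and Weidmann's proof of Whitehead's cut-vertex lemma \cite{HW19}. Classifying words by their action on a finite automaton and by their first and last letters is a standard way to treat rational constraints in free groups; see \cite{DGH05}. Silva and Weil \cite{SW10} used finite automata to decide questions about automorphic orbits in rank two. Finally, a preliminary version of \cite{RV21} lists echelon subgroups among the classes that can be recognized, in a section that the later version omits. We have not been able to examine that argument, and we do not use it.

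\section{Preliminaries and notations}

Here we fix our conventions and state the standard facts about folding that we need.

\subsection{Graphs and maps}

All graphs are finite and connected, and have a base vertex $*$ at which fundamental groups are taken. When we count edges, an edge and its reverse count once. We write $\val{v}$ for the valence of a vertex $v$. Let $\Delta_n$ be the rose whose petals are the elements of a fixed basis $a_1,\dots,a_n$ of $F_n$. Paths in $\Delta_n$ are words in the letters $a_i^{\pm1}$, and $\pi_1(\Delta_n)=F_n$.

A \textbf{map} $g:G'\to G$ sends $*$ to $*$, vertices to vertices, and each edge $e$ to a non-trivial edge path $g(e)$, compatibly with endpoints and reversal. We also regard it as a continuous function. The paths $g(e)$ need not be reduced, and \emph{maps are composed by substitution, without cancelling anything}. Let $\norm{g}$ be the largest length of a path $g(e)$, so that $\norm{gh}\le\norm{g}\,\norm{h}$. Every map becomes edge-to-edge after its domain is subdivided.

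A map is an \textbf{equivalence} if it induces an isomorphism on $\pi_1$. It is an \textbf{immersion} if it is locally injective, and it is \textbf{taut} if it is locally injective at every point other than $*$. An immersion sends reduced paths to reduced paths.

\begin{mydef}
A graph is \textbf{natural} if every vertex other than $*$ has valence at least $3$.
\end{mydef}

If a natural graph of rank $k\ge1$ has $V$ vertices and $E$ edges, then $V=E-k+1$ and $2E\ge3(V-1)+1$. Hence
\begin{equation}\label{eq:size}
E\le 3k-1\qquad\text{and}\qquad V\le 2k.
\end{equation}
To \textbf{erase} a vertex $v\ne*$ of valence two is to merge its two edges into one.

\subsection{Folds and core graphs}

A \textbf{fold} is the quotient map that identifies two distinct edges with the same initial vertex, and hence also their terminal vertices. It lowers the number of edges by one and is surjective on $\pi_1$. The next two propositions are classical; see \cite{Sta83} and \cite{KM02}.

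\begin{myprop}\label{prop:folds}
An edge-to-edge map $g:G'\to G$ is a finite sequence of folds followed by an edge-to-edge immersion. If $g$ is surjective on $\pi_1$ and $G$ has no vertex of valence one other than $*$, then this immersion is an isomorphism.
\end{myprop}

For the second sentence, recall that the immersion extends to a covering by attaching trees to its domain. This covering has degree one, and the hypothesis on $G$ then shows that no tree was attached.

\begin{myprop}\label{prop:core}
Each finitely generated $H\le F_n$ has a \textbf{Stallings graph} $\bcore{H}$, with no vertex of valence one other than $*$, and with an edge-to-edge labeling immersion $\bcore{H}\to\Delta_n$ that maps its fundamental group isomorphically onto $H$. We have $\bcore{F_n}=\Delta_n$, and the following hold.

(i) A reduced word lies in $H$ if and only if it labels a loop at $*$ in $\bcore{H}$.

(ii) If $K\le H$ is finitely generated, there is a label-preserving immersion $\bcore{K}\to\bcore{H}$.

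(iii) From finite generating sets of $H,K\le F_n$ one can compute $\bcore{H}$ and $\rank{H\cap K}$.
\end{myprop}

We also use that any $n$ elements generating $F_n$ form a basis \cite[Proposition I.2.7]{LS77}.

\section{Factoring and shortening equivalences}

This section contains the three lemmas on which Theorem \ref{intro:short} rests.

\subsection{The factorization lemma}

\begin{mydef}
An \textbf{elementary map} is an equivalence $p$ between natural graphs with $\norm{p}\le3$.
\end{mydef}

\begin{mylemma}[Factorization]\label{lem:factor}
Every taut equivalence $g:W\to G$ between natural graphs of positive rank is a composition of elementary maps.
\end{mylemma}
\begin{proof}
Let $\widehat W$ be the subdivision of $W$ on which $g$ is edge-to-edge, and let $\delta(g)$ be the number of edges of $\widehat W$ minus the number of edges of $G$. By Proposition \ref{prop:folds}, the map $\widehat W\to G$ is a sequence of $\delta(g)$ folds. We use induction on $\delta(g)$. If $\delta(g)=0$, then $\widehat W\cong G$ is natural, so $\widehat W=W$ and $g$ is an isomorphism, which is elementary.

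Otherwise write $g=ph$, where $p:D\to G$ is the last fold and $h:\widehat W\to D$ is the composition of the others. Both maps are surjective on $\pi_1$ and $g$ is an equivalence, so both are equivalences. The map $h$ is surjective, and it is taut because $g$ is.

Let $v\ne*$ be a vertex of $D$. Each preimage $x$ of $v$ is a vertex of $\widehat W$ other than $*$, so tautness gives $\val{v}\ge\val{x}\ge2$. If $\val{v}=2$, then every preimage of $v$ has valence two, so it is interior to an edge of $W$, and the image of that edge passes straight through $v$. Erasing all these vertices $v$ therefore turns $D$ into a natural graph $G'$, and we obtain maps
$$W\xrightarrow{\ h\ }G'\xrightarrow{\ p\ }G$$
with composition $g$, where $h$ is still a taut equivalence.

Let $u,u'$ be the terminal vertices of the two edges folded by $p$. A vertex $v\notin\{*,u,u'\}$ of $D$ is the only preimage of $p(v)$. Thus $p(v)\neq *$ and $\val{v}\ge\val{p(v)}\ge3$. So at most two vertices were erased, each edge of $G'$ consists of at most three edges of $D$, and $p:G'\to G$ is elementary.

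Before the erasing, $\widehat W$ has $\delta(g)-1$ more edges than $D$. Erasing a vertex together with its preimages removes one edge from $D$ and at least one from $\widehat W$. Hence $\delta(h)<\delta(g)$ for the map $h:W\to G'$, and the inductive hypothesis applies to it.
\end{proof}

\subsection{Similar words and similar maps}

From now on we fix a finitely generated subgroup $H\le F_n$, and we let $d$ be the number of vertices of $\Gamma=\bcore{H}$.

\begin{mydef}
Two non-empty words $w,w'$, not necessarily reduced, are \textbf{similar}, written $w\sim w'$, if the following conditions hold.

(i) They have the same first letter and the same last letter.

(ii) Both are reduced, or neither is.

(iii) For all vertices $x,y$ of $\Gamma$, the word $w$ labels a path from $x$ to $y$ if and only if $w'$ does.

\noindent Two maps $f,f':G\to\Delta_n$ are \textbf{similar}, written $f\sim f'$, if $f(e)\sim f'(e)$ for every edge $e$.
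\end{mydef}

A word labels at most one path from each vertex of $\Gamma$, so (iii) compares two partial functions on a set of size $d$. There are therefore at most $(2n)^2\cdot2\cdot(d+1)^d$ similarity classes of words.

Similarity of words is preserved by concatenation and by formal inversion. So if $f\sim f'$, then $f(\gamma)\sim f'(\gamma)$ for every non-trivial path $\gamma$ in $G$. In particular,
\begin{equation}\label{eq:compose}
f\sim f'\quad\Longrightarrow\quad fg\sim f'g\qquad\text{for every map }g:G'\to G.
\end{equation}

\begin{mylemma}\label{lem:rank}
If $f:G\to\Delta_n$ is an immersion and $f'\sim f$, then $H\cap\im{f_*}$ and $H\cap\im{f'_*}$ have the same rank.
\end{mylemma}
\begin{proof}
Let $\gamma$ be a non-trivial reduced loop at $*$ in $G$. The word $f(\gamma)$ is non-empty and reduced, hence so is the similar word $f'(\gamma)$. Thus $f_*$ and $f'_*$ are injective. Also, $f(\gamma)$ labels a loop at $*$ in $\Gamma$ if and only if $f'(\gamma)$ does. By Proposition \ref{prop:core}(i), the preimages of $H$ under $f_*$ and $f'_*$ coincide, and both intersections are isomorphic to this common preimage.
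\end{proof}

\subsection{The shortening lemma}

Consider pairs $(G,f)$, where $G$ is a natural graph of rank between $1$ and $n$ and $f:G\to\Delta_n$ is a map. Say that $(G,f)$ and $(G',f')$ have the same \textbf{type} if $f\theta\sim f'$ for some isomorphism $\theta:G'\to G$. Number the vertices of $G$, starting with $*$, and orient its edges. The type is then determined by listing, for each edge $e$, its two endpoints and the similarity class of $f(e)$. By \eqref{eq:size}, the list has fewer than $3n$ entries, each with at most $(2n)^2\cdot 8n^2(d+1)^d$ possible values. So the number of types is at most
$$T=\bigl(32n^4(d+1)^d\bigr)^{3n}.$$

\begin{mylemma}[Shortening]\label{lem:shorten}
Let $g:W\to G$ be a taut equivalence between natural graphs of rank between $1$ and $n$, and let $f:G\to\Delta_n$ be any map. Then there is an equivalence $g':W\to G$ with $fg'\sim fg$ and $\norm{g'}\le3^T$.
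\end{mylemma}
\begin{proof}
By Lemma \ref{lem:factor}, there is a chain of elementary maps
$$W=G_m\xrightarrow{\ p_m\ }\cdots\xrightarrow{\ p_2\ }G_1\xrightarrow{\ p_1\ }G_0=G$$
such that $fp_1\cdots p_m\sim fg$. Choose such a chain with $m\ge1$ least, and put $f_j=fp_1\cdots p_j$.

Suppose that $m>T$. Then there are $1\le i<j\le m$ for which $(G_i,f_i)$ and $(G_j,f_j)$ have the same type, say $f_i\theta\sim f_j$ with $\theta:G_j\to G_i$ an isomorphism. The map $p_i\theta:G_j\to G_{i-1}$ is elementary, and \eqref{eq:compose} gives
$$fp_1\cdots p_{i-1}(p_i\theta)p_{j+1}\cdots p_m\;=\;f_i\theta\,p_{j+1}\cdots p_m\;\sim\;f_j\,p_{j+1}\cdots p_m\;\sim\;fg.$$
We have found a shorter chain, a contradiction. Hence $m\le T$, and we take $g'=p_1\cdots p_m$.
\end{proof}

\section{Echelon subgroups of a free group}

We now shorten a basis one element at a time, starting from the last, and deduce the algorithm.

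\subsection{Short bases}

\begin{mydef}\label{def:echelon}
The \textbf{profile} of an ordered basis $b_1,\dots,b_n$ of $F_n$ is the sequence $r_0,\dots,r_n$, where $r_0=0$ and $r_i=\rank{H\cap\gen{b_1,\dots,b_i}}$. The basis is an \textbf{echelon basis} for $H$ if $r_i\le r_{i-1}+1$ for $i=1,\dots,n$. The subgroup $H$ is \textbf{echelon} if such a basis exists.
\end{mydef}

\begin{mythm}\label{thm:short}
Every ordered basis of $F_n$ has the same profile as an ordered basis made of words of length at most $3^{nT}$.
\end{mythm}
\begin{proof}
Let $b_1,\dots,b_n$ be a basis, and put $B_i=\gen{b_1,\dots,b_i}$. Let $C_i$ be the natural graph obtained from $\bcore{B_i}$ by erasing its vertices of valence two other than $*$. The labeling gives an immersion $f_i:C_i\to\Delta_n$ with $\im{(f_i)_*}=B_i$. The graph $C_0$ is a point, while $C_n=\Delta_n$ and $f_n$ is the identity.

For $i=1,\dots,n$, let $W_i$ be the natural graph obtained by attaching a loop $\ell_i$ to $C_{i-1}$ at $*$. Define $g_i:W_i\to C_i$ as follows. On $C_{i-1}$ it is the immersion of Proposition \ref{prop:core}(ii). This does not lower valences, so it sends vertices of $C_{i-1}$ to vertices of $C_i$. The loop $\ell_i$ is sent to the reduced loop that reads $b_i$. Then $g_i$ is taut, and it is an equivalence because $B_i=B_{i-1}*\gen{b_i}$. Moreover, $f_ig_i$ restricts to $f_{i-1}$ on $C_{i-1}$.

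We construct maps $f'_i:C_i\to\Delta_n$ with $f'_i\sim f_i$ by downward induction, starting from $f'_n=f_n$. Given $f'_i$ with $i\ge1$, Lemma \ref{lem:shorten} and \eqref{eq:compose} provide an equivalence $g'_i:W_i\to C_i$ with
$$\norm{g'_i}\le3^T\qquad\text{and}\qquad f'_ig'_i\sim f'_ig_i\sim f_ig_i.$$
Let $f'_{i-1}$ be the restriction of $f'_ig'_i$ to $C_{i-1}$, so that $f'_{i-1}\sim f_{i-1}$, and let $b'_i=f'_ig'_i(\ell_i)$. By induction $\norm{f'_ig'_i}\le3^{(n-i+1)T}$, so each $b'_i$ has length at most $3^{nT}$.

Since $g'_i$ is an equivalence, $\im{(f'_i)_*}$ is generated by $\im{(f'_{i-1})_*}$ and $b'_i$. Therefore
$$\im{(f'_i)_*}=\gen{b'_1,\dots,b'_i}\qquad\text{for }i=1,\dots,n.$$
Taking $i=n$ shows that $b'_1,\dots,b'_n$ generate $F_n$, so they form a basis. Lemma \ref{lem:rank}, applied to $f_i$ and $f'_i$ for each $i$, shows that this basis has the same profile as $b_1,\dots,b_n$.
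\end{proof}

\subsection{The recognition algorithm}

\begin{mythm}\label{thm:algorithm}
Given finitely many generators of a subgroup $H\le F_n$, one can algorithmically decide whether $H$ is echelon and, if it is, compute an echelon basis for $H$.
\end{mythm}
\begin{proof}[Algorithm]
Compute $\bcore{H}$, and from it $d$ and $T$. List the finitely many $n$-tuples of reduced words of length at most $3^{nT}$. Keep those that generate a subgroup with Stallings graph $\Delta_n$; these are the tuples in the list that are bases. Compute the profile of each by Proposition \ref{prop:core}(iii). If one of them is an echelon basis for $H$, output it. If none is, then $H$ has no echelon basis at all, by Theorem \ref{thm:short}, and we answer that $H$ is not echelon.
\end{proof}

\begin{thebibliography}{DGH05}

\bibitem[Asc23]{Asc23}
D.~Ascari, \emph{An algorithm to recognize echelon subgroups of a free group}, arXiv preprint, November 2023.

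\bibitem[Asc24]{Asc24}
D.~Ascari, \emph{A fine property of Whitehead's algorithm}, Groups Geom. Dyn. \textbf{18} (2024), 235--264.

\bibitem[BH92]{BH92}
M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. \textbf{135} (1992), 1--51.

\bibitem[DGH05]{DGH05}
V.~Diekert, C.~Guti\'errez and C.~Hagenah, \emph{The existential theory of equations with rational constraints in free groups is PSPACE-complete}, Inform. and Comput. \textbf{202} (2005), 105--140.

\bibitem[DV96]{DV96}
W.~Dicks and E.~Ventura, \emph{The group fixed by a family of injective endomorphisms of a free group}, Contemp. Math. \textbf{195}, Amer. Math. Soc., 1996.

\bibitem[HW19]{HW19}
M.~Heusener and R.~Weidmann, \emph{A remark on Whitehead's cut-vertex lemma}, J. Group Theory \textbf{22} (2019), 15--21.

\bibitem[KM02]{KM02}
I.~Kapovich and A.~Myasnikov, \emph{Stallings foldings and subgroups of free groups}, J. Algebra \textbf{248} (2002), 608--668.

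\bibitem[LS77]{LS77}
R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[MV04]{MV04}
A.~Martino and E.~Ventura, \emph{A description of auto-fixed subgroups in a free group}, Topology \textbf{43} (2004), 1133--1164.

\bibitem[Ros13]{Ros13}
A.~Rosenmann, \emph{On the intersection of subgroups in free groups: echelon subgroups are inert}, Groups Complex. Cryptol. \textbf{5} (2013), 211--221.

\bibitem[RV21]{RV21}
A.~Rosenmann and E.~Ventura, \emph{Dependence over subgroups of free groups}, arXiv:2107.03154.

\bibitem[Sta83]{Sta83}
J.~R.~Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\bibitem[SW10]{SW10}
P.~V.~Silva and P.~Weil, \emph{Automorphic orbits in free groups: words versus subgroups}, Internat. J. Algebra Comput. \textbf{20} (2010), 561--590.

\end{thebibliography}

\end{document}
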